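\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\V}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\title{\bfseries Global strong solutions and large-time behavior\\
for the two-dimensional compressible Navier--Stokes--Poisson\\
system with sublinear bulk viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
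\begin{document}
\maketitle

\begin{abstract}
The compressible Navier--Stokes--Poisson system is considered in a smooth
bounded planar domain, possibly with holes, under Navier slip conditions.
For initial data of any size, with vacuum permitted, there is a unique
global strong solution as soon as the primitive of the bulk viscosity grows
at least like $\rho/\sqrt{\log\rho}$ and a logarithmic derivative bound
holds. The density is bounded uniformly in time, and the solution tends
exponentially to the hydrostatic state. For this system the growth
$\rho(\log\rho)^a$ with $a>1/2$ was required before. For the barotropic
equations without electric field, linear growth was required. The proof
integrates the effective viscous flux along a single particle path, after
subtracting from the velocity a resolvent average whose scale depends on the
distance to the particle.
\end{abstract}

\section{Introduction and main results}

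Let $\Om\subset\mathbb R^2$ be a smooth bounded connected domain, with or
without holes. A viscous charged gas in $\Om$, moving against a fixed
background charge $b$, is governed by
\begin{equation}\label{model}
\begin{cases}
\rho_t+\diver(\rho u)=0,\\
\rho\dot u+\nabla P=\mu\Delta u+\nabla\bigl((\mu+\lambda(\rho))\diver u\bigr)
+\rho\nabla\Phi,\\
\Delta\Phi=\rho-b.
\end{cases}
\end{equation}
Here $P=\rho^\gamma$ with $\gamma>1$, $\mu$ is a positive constant, and
$\dot u=D_tu$ with $D_t=\partial_t+u\cdot\nabla$. We put
$J(v_1,v_2)=(v_2,-v_1)$, $\nabla^\perp=J\nabla$,
$\curl v=\partial_2v_1-\partial_1v_2$ and $\omega=\curl u$. On the boundary,
$n$ is the outer normal, $\tau=Jn$, $v_\tau=v\cdot\tau$ and
$\partial_\tau n=\kappa\tau$. A bar over a real function denotes its mean in
$\Om$. The initial and boundary conditions are
\begin{equation}\label{bc}
\begin{gathered}
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),\qquad\bar\Phi=0,\\
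u\cdot n=0,\qquad\omega=-\alpha u_\tau,\qquad\partial_n\Phi=0
\qquad\text{on }\partial\Om,
\end{gathered}
\end{equation}
with $\alpha$ smooth, nonnegative and not identically zero. For some
$2<q<\infty$, the data satisfy
\begin{equation}\label{data}
\begin{gathered}
\rho_0,b\in W^{1,q},\qquad\rho_0\ge0,\qquad0<b_-\le b\le b_+,\\
\int_\Om\rho_0=\int_\Om b=M,\qquad u_0\in H^1,\qquad u_0\cdot n=0.
\end{gathered}
\end{equation}

The large-data theory in two dimensions is organized by the growth of
$\lambda$, or of its primitive
\[
\theta(r)=\int_1^r\frac{2\mu+\lambda(z)}{z}\,\mathrm dz .
\]
Without electric field, Vaigant--Kazhikhov~\cite{VK} treated
$\lambda=\rho^\beta$ for $\beta>3$. The range $\beta>4/3$ is due to
Huang--Li~\cite{HL} on the torus and to Fan--Li--Li~\cite{FLL} in simply
connected domains. Fan--Jiang--Li--Lv~\cite{FJLL1,FJLL2} reached
\begin{equation}\label{old}
\theta(r)\ge c\,r(\log r)^a\quad\text{for large }r,\qquad a>1/2,
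\end{equation}
and in particular every $\beta>1$.

The linear law $\lambda=\rho$, for which $a=0$, was then settled by
Fan--Huang--Lei~\cite{FHL} on the torus and by Li--Liang--Ye~\cite{LLY} in
the plane. For the heat-conducting system with degenerate conductivity,
Lei--Song~\cite{LS} allow laws such as $\rho/\log\log\rho$. Their integral
criterion asks that $\int^\infty\theta(r)(r^2\log r)^{-1}\,\mathrm dr$
diverge. They also allow a small loss of power that depends on the size of
the data. None of these results covers arbitrary data for
$\lambda\sim\rho(\log\rho)^a$ with a fixed $a<0$.

For the system \eqref{model}, Du--Zhao~\cite{DZ} proved global existence for
$\beta>4/3$ in simply connected domains. Wang--Zhang~\cite{WZ} solved
\eqref{model}--\eqref{data} under \eqref{old}, with time-uniform bounds and
exponential convergence. The same growth condition appears in
Han--Peng~\cite{HP}.

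In this paper the exponent in the theorem of Wang--Zhang is lowered from
$a>1/2$ to $a\ge-1/2$, with no other change in the hypotheses. We assume
\begin{gather}
\lambda\in C^1([0,\infty))\cap C^2((0,\infty)),\qquad\lambda\ge0,\qquad
|r\lambda'(r)|\le C_\lambda(1+\lambda(r)),\label{visc1}\\
\theta(r)\ge\frac{c_\lambda r}{\sqrt{\log r}}\qquad(r\ge r_\lambda),
\label{visc2}
\end{gather}
for some $C_\lambda,c_\lambda>0$ and $r_\lambda\ge2$. By the
\emph{structural constants} we mean $\Om,\alpha,\mu,\gamma,M,b_+$,
$C_\lambda,c_\lambda,r_\lambda$ and a bound for $\lambda$ on $[0,2]$.
Integrals without a domain are over $\Om$, and
$\|\cdot\|_p=\|\cdot\|_{L^p(\Om)}$. The solution class is that of~\cite{WZ}.

\begin{definition}[Strong solution]
A global strong solution is a triple $(\rho,u,\Phi)$ with $\rho\ge0$ that
satisfies \eqref{model} almost everywhere, satisfies \eqref{bc} in the sense
of traces, and has the following regularity for all $T<\infty$ and
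$1<p<q/(q-1)$:
\begin{gather*}
\rho\in C([0,T];W^{1,q}),\qquad\rho_t\in L^\infty(0,T;L^2),\qquad
\rho u,\sqrt\rho\,u\in C([0,T];L^2),\\
u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap L^p(0,T;W^{2,q}),\qquad
\sqrt\rho\,u_t\in L^2(0,T;L^2),\\
\sqrt t\,u\in L^2(0,T;W^{2,q}),\qquad\sqrt t\,u_t\in L^2(0,T;H^1),\\
\nabla\Phi\in C([0,T];W^{2,q}),\qquad\nabla\Phi_t\in L^\infty(0,T;H^1).
\end{gather*}
\end{definition}

\begin{theorem}[Strong solution and uniform bounds]\label{thm1}
Under \eqref{data}, \eqref{visc1} and \eqref{visc2}, the problem
\eqref{model}--\eqref{bc} has exactly one global strong solution. It
satisfies
\begin{align*}
&\operatorname*{ess\,sup}_{t>0}\Bigl(\|\rho\|_\infty+\|u\|_{H^1}^2
+\min\{1,t\}\|\sqrt\rho\,\dot u\|_2^2\Bigr)\\
&\qquad+\int_0^\infty\Bigl(\|\sqrt\rho\,\dot u\|_2^2
+\min\{1,t\}\|\nabla\dot u\|_2^2\Bigr)\,\mathrm dt\le C,
\end{align*}
where $C$ is determined by the structural constants, $q$, $b_-$,
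$\|b\|_{W^{1,q}}$, $\|\rho_0\|_\infty$ and $\|u_0\|_{H^1}$.
\end{theorem}

Let $(\rho_s,\Phi_s)$ be the hydrostatic state. By~\cite{WZ} it is the unique
solution with $\rho_s>0$ of
$\nabla\rho_s^\gamma=\rho_s\nabla\Phi_s$, $\Delta\Phi_s=\rho_s-b$,
$\partial_n\Phi_s=0$, $\bar\Phi_s=0$.

\begin{theorem}[Large-time behavior and vacuum]\label{thm2}
For the solution of Theorem~\ref{thm1} and each $1\le p<\infty$, there are
$C,c>0$ such that
\[
\|\rho-\rho_s\|_p+\|u\|_{W^{1,p}}+\|\nabla(\Phi-\Phi_s)\|_{W^{1,p}}
\le Ce^{-ct}\qquad(t\ge1).
\]
When $\min\rho_0>0$, the density stays above a positive constant for all
time, and
\[
\|\rho-\rho_s\|_{W^{1,q}}+\|u\|_{H^2}+\|u_t\|_2\le Ce^{-ct}
\qquad\text{for a.e. }t\ge1.
\]
When $\min\rho_0=0$, we have $\min\rho(t)=0$ and
$\|\nabla\rho(t)\|_p\ge C_p^{-1}e^{c_pt}$ for $t\ge0$ and $2<p\le q$.
\end{theorem}

\begin{remark}[Admissible bulk viscosities]
The theorems apply to $\lambda(r)=r[\log(e+r)]^a$ for every $a\ge-1/2$. This
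includes the linear law, which is excluded in~\cite{WZ}, and the sublinear
range $-1/2\le a<0$.
\end{remark}

\begin{remark}[What is not proved]
The case $\lambda\sim\rho^\beta$ with a fixed $\beta<1$ and arbitrary data is
not settled here, nor is any $a<-1/2$. Heuristically, an eddy of density $R$,
speed $U$ and size $l$ exerts the pressure $RU^2$ for a time $Rl^2/\mu$. It
therefore changes $\theta$ by about $R$ times its kinetic energy. This
suggests that $a=-1$ is the limit of any argument that only counts
dissipation.
\end{remark}

We now describe the proof. Everything reduces to an upper bound for the
density. With the effective viscous flux $F=(2\mu+\lambda)\diver u-P$, we have
$D_t\theta(\rho)+P=-F$. In \cite{FJLL1,FHL,LLY,WZ} one estimates
$\int\|F\|_\infty\,\mathrm dt$. If $\rho\le R$, this costs a factor $R\log R$.
One factor $\sqrt{\log R}$ comes from the $H^1$ energy estimate, and the other
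from the failure of $H^1\subset L^\infty$. We remove the second, up to
iterated logarithms, by keeping the sign of $F$ along one path $X(t)$.

Apart from lower order terms, $-F(t,X(t))=\int\rho\dot u\cdot K$, where $K$
is of size $|x-X(t)|^{-1}$. We split $K$ into dyadic annuli. On each annulus
we write $u=z+w$, where $z$ is the image of $u$ under a resolvent of the
viscous operator in $L^2(\rho\,\mathrm dx)$. The scale of the resolvent is
smaller than the annulus by a power of $\log R$. The contribution of $w$ is
then a time derivative plus a negligible error. The acceleration of $z$ is
computed by differentiating the resolvent. It consists of Jacobians and of
terms that are almost orthogonal between different annuli. The result is
Proposition~\ref{path}. It shows that raising the density from $2^{j-1}$ to
$2^j$ requires, on average, a dissipation of at least
$c/(j\log j\log\log j)$. These numbers have infinite sum.

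Several other ingredients are taken from earlier work. The momentum potential
goes back to~\cite{VK}. The Jacobian estimate for the flux and the bound for
$\int\rho|u|^{2+\delta}$ were used in~\cite{HL}, and conformal reflection of
the Neumann function in~\cite{FLL}. Interpolation at an exponent of order
$\log R$ comes from~\cite{FJLL1,FJLL2}. The absorption of the electric term is
that of~\cite{WZ}. Density moments of size $R^\eps$ and the weighted
dissipation \eqref{budget} follow~\cite{LLY}. The new part is the estimate
along a path in Section~\ref{sec:path}.

Section~\ref{sec:prelim} contains the auxiliary inequalities, and
Section~\ref{sec:R} the estimates that hold while $\rho\le R$.
Section~\ref{sec:path} proves the density bound. In Section~\ref{sec:global}
both theorems are deduced by applying the results of~\cite{WZ} to a viscosity
modified above that bound.

\section{Elliptic and transport estimates}\label{sec:prelim}

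\subsection{Elliptic estimates}

Let $\V=\{v\in H^1(\Om;\mathbb R^2):v\cdot n=0\}$, and extend
$\alpha,\kappa,\tau$ smoothly to $\overline\Om$. For a vector field $f$, let
$Qf$ be the mean-zero function with
$\int\nabla Qf\cdot\nabla\phi=-\int f\cdot\nabla\phi$ for all smooth $\phi$.
Then $Q\nabla g=\bar g-g$, and $\|Qf\|_{W^{1,p}}\le C_p\|f\|_p$ for
$1<p<\infty$. The following facts are collected, with their sources,
in~\cite[Section~2]{WZ}.

\begin{lemma}\label{known}
Let $\rho\ge0$ have mass $M$ and bounded $L^\gamma$ norm. For $v\in\V$ and
$p\ge2$, with $C$ independent of $p$,
\begin{gather}
\|v\|_{H^1}^2\le C\Bigl(\|\diver v\|_2^2+\|\curl v\|_2^2
+\min\Bigl\{\int_{\partial\Om}\alpha v_\tau^2,\int\rho|v|^2\Bigr\}\Bigr),
\label{coercive}\\
\|\nabla v\|_p\le Cp^6(\|\diver v\|_p+\|\curl v\|_p)+C\|v\|_2,\label{hodge}\\
\|f\|_p\le C\sqrt p\,\|f\|_2^{2/p}\|f\|_{H^1}^{1-2/p}.\label{GN}
\end{gather}
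For $p>2$,
\begin{equation}\label{comm}
\|v\cdot\nabla Qf-Q\diver(f\otimes v)\|_p\le C_p\|v\|_{H^1}\|f\|_p.
\end{equation}
If $\nabla F+\mu\nabla^\perp\omega=f$ in $\Om$ and $\omega=-\alpha v_\tau$ on
$\partial\Om$, then
\begin{equation}\label{fluxgrad}
\|\nabla F\|_2+\|\nabla\omega\|_2\le C(\|f\|_2+\|v\|_{H^1}).
\end{equation}
\end{lemma}

\subsection{A tangential material derivative}

Let $u\in\V\cap H^2$, and define
\[
\nabla_tv=D_tv-(\kappa\tau\cdot u)Jv.
\]
If $v$ is tangent, then $D_tv\cdot n=-\kappa u_\tau v_\tau$ and
$Jv\cdot n=-v_\tau$ on the boundary. Hence $\nabla_tv$ is tangent. Write
$\mathsf Dv=(\diver v,\curl v)$ and
\[
\{u,v\}=\diver u\diver v-\operatorname{tr}(\nabla u\nabla v)
=\det(\nabla u_1,\nabla v_2)+\det(\nabla v_1,\nabla u_2).
\]
Since $\curl v=-\diver Jv$, commuting derivatives gives
\begin{equation}\label{commute}
\begin{aligned}
D_t\mathsf Dv&=\mathsf D\nabla_tv-(\diver u)\mathsf Dv+\mathcal J(v),\\
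\mathcal J(v)&=\bigl(\{u,v\},-\{u,Jv\}\bigr)
+\mathsf D\bigl((\kappa\tau\cdot u)Jv\bigr).
\end{aligned}
\end{equation}

\begin{lemma}[Jacobian estimate]\label{wente}
For $f=(f_1,f_2)\in H^1\times H^1_0$ and $v\in\V$,
\[
\Bigl|\int f_1\{u,v\}\Bigr|+\Bigl|\int f\cdot\mathcal J(v)\Bigr|
\le C\|f\|_{H^1}\|u\|_{H^1}\|v\|_{H^1}.
\]
\end{lemma}

\begin{proof}
In the plane,
$|\int g_1\det(\nabla g_2,\nabla g_3)|\le C\prod_i\|\nabla g_i\|_2$. This is
Wente's inequality, and it also follows from the Hardy space bound
of~\cite{CLMS}. By extension, it holds in $\Om$ with $H^1$ norms whenever one
of the $g_i$ lies in $H^1_0$. This controls $\int f_2\{u,Jv\}$.

Next write $u=u^0+(u\cdot\tau)\tau$ and $v=v^0+(v\cdot\tau)\tau$, so that
$u^0,v^0\in H^1_0$. The same inequality controls the parts of
$\int f_1\{u,v\}$ that contain $u^0$ or $v^0$. In
$\{(u\cdot\tau)\tau,(v\cdot\tau)\tau\}$, the terms containing both
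$\nabla(u\cdot\tau)$ and $\nabla(v\cdot\tau)$ cancel. What remains is bounded
in $L^{3/2}$ by $C\|u\|_{H^1}\|v\|_{H^1}$, as is the last term of
$\mathcal J(v)$. We pair these with $f\in L^3$.
\end{proof}

\subsection{The Neumann kernel}

Let $G$ be the symmetric Neumann function of $\Om$, and put
$K(x,x')=-\nabla_xG(x,x')$. Then $Qf(x')=\int f(x)\cdot K(x,x')\,\mathrm dx$
for $f\in L^4$ and $x'\in\overline\Om$.

\begin{lemma}\label{kernel}
Let $\varpi(s)$ be nondecreasing, with $\varpi(s)/s$ nonincreasing. Let $u$ be
a tangent field with $|u|\le\varpi(1)$ and $|u(x)-u(x')|\le\varpi(|x-x'|)$.
Then, with $s=|x-x'|$,
\[
|K|\le\frac Cs,\qquad
\bigl|(u(x)\cdot\nabla_x+u(x')\cdot\nabla_{x'})K\bigr|
\le\frac{C\varpi(s)}{s^2}.
\]
\end{lemma}

\begin{proof}
Since $s\varpi(1)\le C\varpi(s)$, terms of size $\|u\|_\infty/s$ are
acceptable. The function $G$ is smooth off the diagonal. Near an interior
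point of the diagonal, $G+\frac1{2\pi}\log s$ is smooth, and the claim is
immediate.

Near a boundary point, take a conformal chart $f$, smooth up to the boundary,
that sends $\partial\Om$ to the real axis. The function
\[
G+\frac1{2\pi}\log|f(x)-f(x')|+\frac1{2\pi}\log|f(x)-\overline{f(x')}|
\]
has constant Laplacian and zero Neumann data in each variable, so it is
smooth. In complex notation, the singular part of $\overline K$ is therefore
a constant multiple of
\[
f'(x)\Bigl(\frac1{f(x)-f(x')}+\frac1{f(x)-\overline{f(x')}}\Bigr).
\]
The function $U=f'u$ has modulus of continuity $C\varpi$ and is real on the
boundary. Put $s_*=|f(x)-\overline{f(x')}|$. Then
$s+\operatorname{dist}(x',\partial\Om)\le Cs_*$, and so
$|U(x)-\overline{U(x')}|\le C\varpi(s_*)$. The derivative of the bracket is
thus at most $C\varpi(s)/s^2+C\varpi(s_*)/s_*^2\le C\varpi(s)/s^2$.
\end{proof}

\subsection{Triangular sums}

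For a finite sequence $x=(x_i)_{i=1}^k$ in a normed space, let
\[
V(x)=\sup\Bigl(\sum_I\Bigl\|\sum_{i\in I}x_i\Bigr\|^2\Bigr)^{1/2},
\]
the supremum being over families of disjoint intervals $I$ of indices. The
next lemma is the classical Rademacher--Menshov argument.

\begin{lemma}\label{RM}
If $\mathcal B$ is a bilinear form of norm at most one on a pair of normed
spaces, then
\[
\Bigl|\sum_{j\le i\le k}\mathcal B(x_i,x'_j)\Bigr|\le C\log(2k)\,V(x)V(x').
\]
\end{lemma}

\begin{proof}
Add zeros so that $k$ is a power of two. The set $\{(i,j):j<i\}$ is the
disjoint union of the rectangles $I^+\times I^-$, where $I^-$ and $I^+$ are
the left and right halves of a dyadic interval $I$. By Cauchy--Schwarz, the
rectangles of one size contribute at most $V(x)V(x')$. So does the diagonal.
\end{proof}

\section{Estimates under a temporary density bound}\label{sec:R}

\subsection{Basic energy and the a priori bound}

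In this section and the next, $\lambda$ and $b$ are smooth,
\eqref{visc1}--\eqref{visc2} hold, and the solution is \emph{regular} on an
interval $[0,T_*]$. This means that $\rho>0$ on
$[0,T_*]\times\overline\Om$ and
\[
\rho,u\in C_tH^2,\qquad u\in L^2_tH^3,\qquad
u_t\in L^\infty_tL^2\cap L^2_tH^1.
\]
Set $h=2\mu+\lambda(\rho)$, $d=\diver u$, $F=hd-P$, and
\[
D=\int(hd^2+\mu\omega^2)+\mu\int_{\partial\Om}\alpha u_\tau^2,\qquad
y=\int\rho|\dot u|^2.
\]
The momentum equation and the energy identity read
\begin{gather}
\rho\dot u=\nabla F+\mu\nabla^\perp\omega+\rho\nabla\Phi,\label{mom}\\
\ddt\int\Bigl(\frac12\rho|u|^2+\frac P{\gamma-1}
+\frac12|\nabla\Phi|^2\Bigr)+D=0.\label{energy}
\end{gather}
By \eqref{coercive}, $\|u\|_{H^1}^2\le CD$. Let $\mathcal E_0$ be a bound for
the initial energy, and $C_0$ a bound for $\|\rho_0\|_\infty+\|u_0\|_{H^1}$.

\begin{proposition}[A priori bound]\label{apriori}
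There is $\eta>0$, depending only on $\mathcal E_0$ and the structural
constants, with the following property. If $\int_0^{T_*}D\,\mathrm dt\le\eta$,
then
\[
\sup_{[0,T_*]}\bigl(\|\rho\|_\infty+\|u\|_{H^1}\bigr)\le C,
\]
where $C$ depends only on $C_0$, $\mathcal E_0$ and the structural constants.
\end{proposition}

Because $\eta$ does not depend on $C_0$, the smallness assumption will be
removed by iteration. From now on it is in force, and constants have the
dependence just stated. We fix $T\le T_*$, suppose that $\rho\le R$ on
$[0,T]$, and write
\[
N=\log R,\qquad m=\log N,\qquad\eps=\tfrac12\min\{1,\gamma-1\},\qquad
H=1+2\mu+\max_{[0,R]}\lambda.
\]
\emph{All statements are for $R\ge R_0$, where $R_0$ is a sufficiently large
constant.} By \eqref{visc1}, $1+\lambda$ changes by a bounded factor on each
interval $[r/2,r]$. Hence
\begin{equation}\label{Hbound}
h\le C(1+\theta(\rho)_+),\qquad H\le C\theta(R)\le R^C,\qquad
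|D_th|\le Ch|d|.
\end{equation}

Applying $Q$ to \eqref{mom} and using $D_t\theta(\rho)=-hd$, we get
\begin{equation}\label{theta}
D_t\theta(\rho)+P=Q(\rho\dot u)-\bar F-\mu B-Q(\rho\nabla\Phi),\qquad
B=Q\nabla^\perp\omega.
\end{equation}
Since $\omega+\alpha u\cdot\tau$ has zero trace,
$B=-Q\nabla^\perp(\alpha u\cdot\tau)$. Thus
\begin{equation}\label{B}
\|B\|_{W^{1,p}}\le C_p\|u\|_{W^{1,p}}\qquad(1<p<\infty).
\end{equation}

We record two weighted inequalities. On at least half of $\Om$ we have
$\rho\le2M/|\Om|$. So the bounded weight $1/h$ has integral bounded below, and
\begin{equation}\label{poincare}
\|f\|_{H^1}\le C\Bigl(\|\nabla f\|_2+\Bigl|\int f/h\Bigr|\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{wGN}
\|h^{-1/2}f\|_p\le C\|h^{-1/2}f\|_2^{2/p}
\bigl(\sqrt N\|f\|_{H^1}\bigr)^{1-2/p}\qquad(2\le p\le N).
\end{equation}
For $p=N$ this follows from \eqref{GN} and $H^{1/N}\le C$. The other cases
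follow by interpolation with $p=2$. The same inequality holds with a constant
in place of $h$.

\subsection{Density moments}

\begin{lemma}\label{moments}
If $\eta$ is small enough, then on $[0,T]$
\[
\|P\|_4^2+\|\rho\|_8^2+\|\nabla\Phi\|_\infty^2+\|\rho\nabla\Phi\|_4^2
\le R^\eps.
\]
\end{lemma}

\begin{proof}
Until the last step, constants do not depend on $C_0$. Fix an integer
$k\ge4\gamma+8$. With a constant $L_0\ge0$ to be chosen, put
\[
\psi=Q(\rho u),\quad\varphi=(\theta(\rho)-\psi-L_0)_+,\quad
g=(\theta(\rho)-L_0)_+,\quad Y=1+\int\rho\varphi^k.
\]
The kinetic energy bound gives
$\|\psi\|_{2k}\le C\|\rho u\|_{2k/(k+1)}\le C\|\rho\|_k^{1/2}$. Therefore
$\int\rho|\psi|^k\le C\|\rho\|_k^{1+k/2}$. By \eqref{visc2},
$\rho^k\le C(1+\rho\theta_+^k)$ and $\rho\le C(1+\sqrt N\theta_+)$. Since
$\theta_+\le\varphi+|\psi|+L_0$, Young's inequality yields
\begin{equation}\label{Ycomp}
\int\rho\theta_+^k+\|\rho\|_k^k\le CY,\qquad
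\|\rho\|_{k+1}^{k+1}\le CN^{k/2}Y.
\end{equation}

In \eqref{theta} we have $Q(\rho\dot u)=D_t\psi-\mathfrak C$, where
$\mathfrak C=u\cdot\nabla\psi-Q\diver(\rho u\otimes u)$. We multiply
\eqref{theta} by $\rho\varphi^{k-1}$ and integrate. H\"older's inequality with
$\|u\|_N\le C\sqrt{ND}$, $\rho\le R$ and $R^{1/N}=e$ gives
$\|\rho u\|_{k+1}\le C\sqrt{ND}\,\|\rho\|_{k+1}$. By \eqref{comm} and
\eqref{Ycomp},
\[
\int\rho\varphi^{k-1}|\mathfrak C|
\le Y^{1-1/k}\|\rho\|_{k+1}^{1/k}\|\mathfrak C\|_{k+1}\le CNDY.
\]
The remaining sources satisfy
\begin{gather*}
|\bar F|\le C+CD\int h,\qquad\mu|B|\le1+CB^2,\\
\|Q(\rho\nabla\Phi)\|_\infty\le C\|\rho\|_{\gamma+1}\|\nabla\Phi\|_\infty
\le C(1+\|\rho\|_{\gamma+1}^2).
\end{gather*}
Here $\int h\le CY^{1/k}$ by \eqref{Hbound}, and
$(\int\rho B^{2k})^{1/k}\le CD$ by \eqref{B}. Consequently
\[
\frac1kY'\le\int\rho(\Sigma-P)\varphi^{k-1}+CNDY,\qquad
\Sigma=C_1(1+\|\rho\|_{\gamma+1}^2),
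\]
with $C_1$ independent of $L_0$. As $|\varphi-g|\le|\psi|$, the integral is at
most
\begin{equation}\label{two}
2^{-k}\int\rho(4^k\Sigma-P)g^{k-1}+2^k\int\rho(\Sigma+P)|\psi|^{k-1}.
\end{equation}

Since $\gamma+1>2$, we have $4^k\Sigma\le\frac1{2M}\int\rho P+C_2$. Both $P$
and $g$ increase with $\rho$, so Chebyshev's correlation inequality gives
$\frac1M\int\rho P\int\rho g^{k-1}\le\int\rho Pg^{k-1}$. Choose $L_0$ so that
$P\ge2C_2$ wherever $g>0$. The first term of \eqref{two} is then nonpositive.
For the second, $\|\psi\|_\infty\le C\|\rho u\|_3\le CY^{1/k}\sqrt D$ gives
the bound
\[
C\|\psi\|_\infty^2\|\rho(\Sigma+P)\|_2\|\psi\|_{2k}^{k-3}
\le CDY^{(\gamma+4)/k+1/2}\le CDY.
\]

We have shown that $Y'\le C_3NDY$. Take $\eta=\eps/(2C_3)$, so that
$Y\le Y(0)R^{\eps/2}$. The quantity in the lemma is at most $CY$, and $Y(0)$
is bounded in terms of $C_0$.
\end{proof}

\subsection{Logarithmic energy estimate}

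Define
\begin{gather}
E=R^\eps+\int\Bigl(\frac{F^2}h+\mu\omega^2\Bigr)
+\mu\int_{\partial\Om}\alpha u_\tau^2,\qquad\ell=\frac1{R\sqrt E},\notag\\
W=\sqrt N\,E+\frac y{\sqrt N\,RE}+\frac{R^{\gamma-1}}N,\qquad
\mathcal D=R^{-\eps}+\frac1R\int_0^T\|\rho\|_\infty D\,\mathrm dt.
\label{budget}
\end{gather}
By Lemma~\ref{moments}, $E$ is comparable to $R^\eps+D$. Note that
$\sqrt{y/R}\le W$ and $\sqrt E\le R\ell W$. The length $\ell$ is the scale at
which a flow of density $R$ and speed $\sqrt E$ has Reynolds number of order
one.

\begin{lemma}\label{logenergy}
On $[0,T]$,
\begin{equation}\label{Ebounds}
\|F\|_{H^1}+\|\omega\|_{H^1}\le CRW,\qquad
\frac{|E'|}E\le C\sqrt N\,RW,\qquad\log E\le CRN\mathcal D.
\end{equation}
If $\|\rho\|_\infty\ge R/2$ throughout an interval $I\subset[0,T]$, then
\begin{equation}\label{Wint}
\int_IW\,\mathrm dt\le C\sqrt N\,\mathcal D
+\Bigl(C\sqrt N\,R^\eps+\frac{R^{\gamma-1}}N\Bigr)|I|.
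\end{equation}
\end{lemma}

\begin{proof}
By \eqref{fluxgrad}, \eqref{poincare} and Lemma~\ref{moments},
\[
\mathcal N:=\sqrt E+\|F\|_{H^1}+\|\omega\|_{H^1}
\le C\bigl(\sqrt{\|\rho\|_\infty y}+\sqrt E\bigr)\le CRW.
\]
Multiply \eqref{mom} by $2\dot u$ and integrate. In the interior we use
\[
\diver\dot u=D_t\frac{F+P}h+d^2-\{u,u\},\qquad
\curl\dot u=D_t\omega+d\,\omega.
\]
On the boundary we use $\dot u\cdot n=-\kappa u_\tau^2$ and
$\dot u\cdot\tau=\partial_tu_\tau+u_\tau\partial_\tau u_\tau$. With
\eqref{Hbound} and $D_tP=-\gamma Pd$, this gives
\begin{align*}
|E'+2y|\le{}&C\int|d|\Bigl(\frac{F^2}h+\omega^2+P^2\Bigr)
+2\Bigl|\int F\{u,u\}\Bigr|\\
&+C\int_{\partial\Om}\bigl(|F||u|^2+|u|^3\bigr)
+2\int\rho|\nabla\Phi||\dot u|.
\end{align*}
Apply \eqref{wGN} with $p=4$, Lemmas~\ref{wente} and~\ref{moments}, and the
trace theorem. The right side is then at most
$C\sqrt N\,E\mathcal N+C\sqrt{Ey}$. As $\|\rho\|_\infty\ge M/|\Om|$, we find
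$|E'+2y|\le y+CN\|\rho\|_\infty E^2$. This gives the second bound in
\eqref{Ebounds}, and also
\begin{equation}\label{logE}
(\log E)'+\frac yE\le CN\|\rho\|_\infty(R^\eps+D).
\end{equation}

Given $t\le T$, the interval $[(t-R^{-2\eps})_+,t]$ contains a time at which
$E\le CR^{2\eps}$. Indeed, either it contains $0$, or we can use the bound for
$\int D\,\mathrm dt$. Integrating \eqref{logE} from that time proves the third
bound in \eqref{Ebounds}.

Finally, the assumption on $I$ gives $\int_ID\,\mathrm dt\le2\mathcal D$.
Hence $\int_IE\,\mathrm dt\le C(\mathcal D+R^\eps|I|)$. Integrating
\eqref{logE} over $I$ gives
$\int_Iy/E\,\mathrm dt\le CRN(\mathcal D+R^\eps|I|)$, and \eqref{Wint}
follows.
\end{proof}

\subsection{Local bounds for the velocity}

Let
\[
\varpi(s)=N^7R\ell W\min\bigl\{(s/\ell)^{1-2/N},(s/\ell)^{2/N}\bigr\}.
\]
This function has the monotonicity properties required in
Lemma~\ref{kernel}. Balls $B_s(x)$ are intersected with $\Om$.

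\begin{lemma}[Modulus of continuity]\label{modulus}
We have $|u(x)-u(x')|\le C\varpi(|x-x'|)$ and $|u|\le C\varpi(1)$.
\end{lemma}

\begin{proof}
By \eqref{wGN}, \eqref{Ebounds} and $\sqrt E\le R\ell W$,
\[
\|d\|_N+\|\omega\|_N\le C\sqrt N\,E^{1/N}(RW)^{1-2/N}+CR^\gamma
\le CNRW\ell^{2/N}.
\]
For the term $R^\gamma$ we used $W\ge E^{1/N}(R^{\gamma-1}/N)^{1-1/N}$ and
$\ell^{-2/N}=e^2E^{1/N}$. Thus \eqref{hodge} gives
$\|\nabla u\|_N\le CN^7RW\ell^{2/N}$. Morrey's inequality, whose constant is
uniform for $N\ge4$, proves the claim for $s=|x-x'|\le\ell$.

For $s>\ell$, Poincar\'e's inequality on a chain of doubling balls shows that
the means of $u$ on $B_\ell(x)$ and $B_\ell(x')$ differ by at most
$C\sqrt E\log(2s/\ell)\le C\varpi(s)$. The bound for $|u|$ follows because
$|\bar u|\le C\sqrt E\le C\varpi(1)$.
\end{proof}

\begin{lemma}[Kinetic energy in small balls]\label{small}
There is $c_0>0$ such that, with $\delta=c_0H^{-1/2}$,
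\[
\Bigl(\int_{B_s(x)}\rho|u|^2\Bigr)^{1/2}
\le R^Cs^{\delta/16}\min\{1,s/\ell\}^{1/2}\qquad(0<s\le1/2).
\]
\end{lemma}

\begin{proof}
Put $Z=\int|u|^\delta(|u|^2+|\nabla u|^2)$ and
\[
D_\delta=\int|u|^\delta(hd^2+\mu\omega^2)
+\mu\int_{\partial\Om}\alpha|u|^{2+\delta}.
\]
Applying \eqref{coercive} to $|u|^{\delta/2}u$ gives
$Z\le C(D_\delta+\delta^2Z)$. So $Z\le CD_\delta$ for small $c_0$. Test
\eqref{mom} with $|u|^\delta u$. Since $P+\rho|\nabla\Phi|\le2R^\gamma$,
\[
\frac1{2+\delta}\ddt\int\rho|u|^{2+\delta}+D_\delta
\le C\delta\sqrt{HD_\delta Z}+CR^\gamma(1+Z^{3/4})
\le\frac12D_\delta+CR^{4\gamma}.
\]
As $\int\rho|u|^{2+\delta}\le CRD_\delta$, it follows that
$\int\rho|u|^{2+\delta}\le CR^{4\gamma+1}$ on $[0,T]$.

By H\"older's inequality, the left side in the lemma is at most
$R^Cs^{\delta/4}$. This suffices for $s\ge\ell$. By \eqref{GN} with
$p=2+\log(1/s)$, it is also at most
$C\sqrt{RE}\,s\log(1/s)\le C(s/\ell)\log(1/s)$. For $s<\ell$, take the
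geometric mean of the two bounds, and use
$\log(1/s)\le8\delta^{-1}s^{-\delta/8}$ and $\delta^{-1}\le R^C$.
\end{proof}

\section{The flux along a particle path and the density upper bound}
\label{sec:path}

We keep the setting of Section~\ref{sec:R}. Let $X(t)\in\overline\Om$ solve
$X'=u(t,X)$.

\begin{proposition}\label{path}
There is an absolutely continuous function $\Psi$ on $[0,T]$ such that
$R|\Psi|\le\theta(R)/8$ and
\[
\ddt\Bigl(\theta\bigl(\rho(t,X(t))\bigr)-R\Psi(t)\Bigr)+P(t,X(t))
\le C(m\log m)\,RW(t).
\]
\end{proposition}

\subsection{The viscous resolvent}

Let $\varrho=\rho/R\in(0,1]$. At each time, for vector fields $v$ and $v'$,
put
\begin{gather*}
\ip v{v'}=\int\varrho\,v\cdot v',\qquad\|v\|^2=\ip vv,\qquad
\sigma(v)=(h\diver v,\mu\curl v),\\
\fa(v,v')=\int\sigma(v)\cdot\mathsf Dv',\qquad\fa(v)=\fa(v,v),\qquad
[v]^2=\fa(v)+R\|v\|^2.
\end{gather*}
By \eqref{coercive}, $\|v\|_{H^1}\le C[v]$ on $\V$. Also $\|u\|^2\le C/R$ and
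$[u]^2\le CE$. Since $J$ is antisymmetric, the continuity equation gives
$\ddt\ip v{v'}=\ip{\nabla_tv}{v'}+\ip v{\nabla_tv'}$.

The form $\fa$ with domain $\V$ is closed in $L^2(\varrho\,\mathrm dx)$. Let
$\mathcal A\ge0$ be its self-adjoint operator. Set
$S_r=(1+r^2\mathcal A)^{-1}$ and $S_\infty=0$. Thus $v=S_rg\in\V$ is
characterized by
\begin{equation}\label{res}
r^2\fa(v,\phi)=\ip{g-v}\phi\qquad(\phi\in\V).
\end{equation}
Both $S_r$ and $1-S_r$ are contractions for $\|\cdot\|$ and for $[\cdot]$.
From now on $r$ runs over powers of two. Since
$\sum_rr^2\xi/(1+r^2\xi)^2\le C$ for $\xi\ge0$, the spectral theorem gives
\begin{equation}\label{square}
\sum_rr^2\fa(S_rg)\le C\|g\|^2,\qquad
\sum_rr^{-2}\|v-S_rv\|^2\le C\fa(v).
\end{equation}
If $\infty\ge r_0>r_1>\dots>r_k$, the differences $S_{r_i}-S_{r_{i-1}}$ are
nonnegative functions of $\mathcal A$. Therefore
\begin{equation}\label{variation}
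V\Bigl(\bigl((S_{r_i}-S_{r_{i-1}})v\bigr)_{i=1}^k\Bigr)
\le\|(S_{r_k}-S_{r_0})v\|.
\end{equation}
The same holds with $[\cdot]$ in place of $\|\cdot\|$ on both sides.

\begin{lemma}\label{resolvent}
\textup{(a)} At each time there is a linear map
$\Pi:L^2(\varrho\,\mathrm dx)\to H^1\times H^1_0$, independent of $r$, with
\[
\|\Pi g\|_{H^1}\le C\|g\|,\qquad r^2\sigma(S_rg)=\Pi(g-S_rg).
\]
\textup{(b)} For $v\in\V$ and $s>0$,
\[
\int_{B_s(X)}\frac{\varrho|v|}{|x-X|}\le C\bigl(\|v\|+s\,\fa(v)^{1/2}\bigr).
\]
\end{lemma}

\begin{proof}
(a) Let $\Pi_1g$ be $Q(\varrho g)$ plus the constant for which
$\int\Pi_1g/h=0$. Let $\Pi_2g\in H^1_0$ solve
$\int\nabla\Pi_2g\cdot\nabla f=-\int\varrho g\cdot\nabla^\perp f$ for all
$f\in H^1_0$. The bound follows from $\varrho\le1$ and \eqref{poincare}. For
the identity, take $\phi=\nabla f$ in \eqref{res}, with $f\in H^2$ and
$\partial_nf=0$. This identifies the first components up to a constant, which
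vanishes because $\int\diver S_rg=0$. Taking $\phi=\nabla^\perp f$ with
$f\in H^2\cap H^1_0$ identifies the second components.

(b) If $s\ge R^{-1/2}$, the integral is at most
$CR^{-1}\|\rho\|_8\|v\|_8\le CR^{-1/2}[v]$ by Lemma~\ref{moments}, which
suffices. Let $s<R^{-1/2}$. There is a constant vector $c$ with
$\|v-c\|_{L^4(B_s)}\le Cs^{1/2}\|v\|_{H^1}$. So $v-c$ contributes at most
$Cs\|v\|_{H^1}$. Since $0\le\varrho\le1$, rearrangement gives
\[
|c|\int_{B_s}\frac\varrho{|x-X|}\le C|c|\Bigl(\int_{B_s}\varrho\Bigr)^{1/2}
\le C\bigl(\|v\|+s\|v\|_{H^1}\bigr).
\]
Finally, $s\|v\|_{H^1}\le Cs[v]\le C(\|v\|+s\,\fa(v)^{1/2})$.
\end{proof}

\subsection{The corrector}

Write $K=K(x,X(t))$ and $s=|x-X(t)|$, so that
\begin{equation}\label{QK}
Q(\rho\dot u)(t,X(t))=R\ip{\dot u}K.
\end{equation}
Let $L$ be the power of two in $[N^9,2N^9)$. Put
$s_0=R^{-A/\delta}+R^{-A}\ell$, where the constant $A$ is fixed in
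Lemma~\ref{transport}. Take smooth functions $\chi_0$ and $\chi$ with values
in $[0,1]$. We require that $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on
$[2,\infty)$, and that $\chi$ is supported in $(1/2,2)$ with
$\sum_r\chi(\xi/r)=1$ for $\xi>0$. Define
\[
K_0=\chi_0(s/s_0)K,\qquad K_r=\chi\Bigl(\frac{s+\ell}{Lr}\Bigr)(K-K_0).
\]
Then $K=K_0+\sum_rK_r$. Only those $r$ with $\max\{\ell,s_0\}<2Lr\le C$ occur,
and sums are restricted to them. In particular $r\le1$. Set
\begin{gather*}
z_r=S_ru,\qquad w_r=u-z_r,\qquad\zeta_r=S_rK_r,\qquad a_r=\|w_r\|/r,\\
\Psi=\ip u{K_0}+\sum_r\ip{w_r}{K_r}.
\end{gather*}
From \eqref{square}, the bounds for $\|u\|$ and $[u]$, and
$1/r=\sqrt E\,R\ell/r$, we get
\begin{equation}\label{ar}
\sum_ra_r^2\le CE,\qquad a_r+[z_r]\le C\sqrt E\min\{1,R\ell/r\}.
\end{equation}

Call $r$ \emph{inner} if $Lr\le4\ell$, \emph{outer} if $r>R^2\ell$, and
\emph{middle} otherwise. There are at most three inner scales and at most $CN$
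middle scales. If $r$ is not inner, $K_r$ is supported in $Lr/4\le s\le2Lr$.
Then $\|K_r\|\le C$ and $R\|K_r\|^2\le M\|K_r\|_\infty^2\le Cr^{-2}$. Hence
\begin{equation}\label{annular}
\|K_r\|+\|\zeta_r\|+r[\zeta_r]\le C\qquad(r\text{ middle or outer}).
\end{equation}
If $r$ is inner, $K_r$ is supported in $R^{-A}\ell\le s\le8\ell$. Its $L^2$
norm outside $B_r(X)$ is at most $C\sqrt m$. Applying
Lemma~\ref{resolvent}(b) inside that ball, we obtain
\[
\|\zeta_r\|^2+r^2\fa(\zeta_r)=\ip{K_r}{\zeta_r}
\le C\sqrt m\,\|\zeta_r\|+Cr\,\fa(\zeta_r)^{1/2}.
\]
Since $r\le\ell\le1/R$, it follows that
\begin{equation}\label{inner}
\|K_r\|\le C\sqrt N,\qquad\|\zeta_r\|+r[\zeta_r]\le C\sqrt m
\qquad(r\text{ inner}).
\end{equation}

We next differentiate $\Psi$. By Lemma~\ref{resolvent}(a) and div--curl
regularity, $z_r$ and $\zeta_r$ belong to $L^\infty_tH^2$. For a regular
solution, $u$ and $K_r$ are Lipschitz in time with values in $L^2$, and $\rho$
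and $h$ are Lipschitz with values in $L^4$. Taking time differences in
\eqref{res} shows that $z_r$ and $\zeta_r$ are Lipschitz with values in $H^1$.
Therefore $\nabla_tz_r,\nabla_t\zeta_r\in\V$. These facts are used only
qualitatively.

By \eqref{commute},
\[
\ddt\fa(z,\zeta)=\fa(\nabla_tz,\zeta)+\fa(z,\nabla_t\zeta)+\dot\fa(z,\zeta),
\]
where
\begin{equation}\label{adot}
\begin{aligned}
\dot\fa(z,\zeta)={}&\int\bigl((D_th)\diver z\diver\zeta
-d\,\sigma(z)\cdot\mathsf D\zeta\bigr)\\
&+\int\sigma(z)\cdot\mathcal J(\zeta)+\int\sigma(\zeta)\cdot\mathcal J(z).
\end{aligned}
\end{equation}
Equation \eqref{res} gives
\[
\ip{z_r}{K_r}=\ip u{\zeta_r}+\ip{z_r}{K_r}-\ip{z_r}{\zeta_r}
-r^2\fa(z_r,\zeta_r).
\]
When the right side is differentiated, the terms with $\nabla_tz_r$ and
$\nabla_t\zeta_r$ cancel, again by \eqref{res}. We arrive at
\begin{equation}\label{Psiprime}
\Psi'=\ip{\nabla_tu}K+\mathcal I_1-\mathcal I_2+\mathcal I_3,
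\end{equation}
with
\begin{gather*}
\mathcal I_1=\ip u{\nabla_tK_0}+\sum_r\ip{w_r}{\nabla_tK_r},\\
\mathcal I_2=\sum_r\ip{\nabla_tu}{\zeta_r},\qquad
\mathcal I_3=\sum_rr^2\dot\fa(z_r,\zeta_r).
\end{gather*}
The singular term $\ip u{K_0}$ is differentiated in Lagrangian coordinates.
This is legitimate because the flow is bi-Lipschitz, $\dot u\in L^2_tL^4$, and
the bound \eqref{DK} below is integrable.

\subsection{The transport and linear terms}

\begin{lemma}\label{transport}
For a suitable $A$, we have $R|\Psi|\le\theta(R)/8$, $|\mathcal I_1|\le CW$ and
$|\mathcal I_2|\le CmW$.
\end{lemma}

\begin{proof}
By \eqref{Ebounds}, $|\ell'|\le C\varpi(\ell)$. So
$|\ell'|/(s+\ell)\le C\varpi(s)/s$. On $s_0\le s\le2s_0$ we also have
$|s_0'|/s_0\le C|\ell'|/(s+\ell)$. Lemma~\ref{modulus} gives
$|D_ts|\le C\varpi(s)$. Together with Lemma~\ref{kernel}, these bounds yield
\begin{equation}\label{DK}
|\nabla_tK_0|+|\nabla_tK_r|\le C\varpi(s)/s^2,
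\end{equation}
with $C$ independent of $A$.

Split the support of $K_0$ into dyadic annuli. We have
$\varpi(s)/s\le N^7RW\max\{1,\ell/s\}^{1/4}$. So Lemma~\ref{small} gives
\[
|\ip u{K_0}|+\frac{|\ip u{\nabla_tK_0}|}W
\le R^C\sum_{\substack{s\le4s_0\\s\text{ dyadic}}}
s^{\delta/16}\min\{1,s/\ell\}^{1/4}\le R^{C-A/16}.
\]
In the last step we used $\delta^{-1}\le R^C$, and the fact that either
$s_0\le2R^{-A/\delta}$ or $s_0\le2R^{-A}\ell$. Fix $A$ so that the right side
is at most $1/R$.

On the support of an inner $K_r$, we have $\varpi(s)/s\le C\varpi(\ell)/\ell$,
because $R^{2A/N}=e^{2A}$. So \eqref{DK} implies
$\|\nabla_tK_r\|\le C\sqrt N\,\varpi(Lr)/(Lr)$ for every $r$. By \eqref{ar},
\[
\sum_r|\ip{w_r}{\nabla_tK_r}|
\le\frac{CN^{15/2}W}L\sum_{2Lr>\ell}\min\Bigl\{1,\frac{R\ell}r\Bigr\}
\Bigl(\frac{Lr}\ell\Bigr)^{2/N}
\le\frac{CN^{17/2}W}L\le CW.
\]
This proves the bound for $\mathcal I_1$.

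To bound $\Psi$, let $k=N\sqrt H$. Since $s_0\ge R^{-A/\delta}$, at most $Ck$
scales occur, and $\|K-K_0\|^2\le Ck$. If $r_*$ is the smallest scale, then
pointwise
\[
\max_r|w_r|^2\le|w_{r_*}|^2+\sum_r|w_{2r}+w_r|\,|w_{2r}-w_r|.
\]
By \eqref{variation}, $\sum_r\|w_{2r}-w_r\|^2\le\|u\|^2$. Hence
$\|\max_r|w_r|\|^2\le C\sqrt k\,\|u\|^2$. With \eqref{Hbound} and
\eqref{visc2}, we conclude that
\[
R|\Psi|\le1+CR^{1/2}k^{3/4}\le CNR^{1/2}\theta(R)^{3/8}\le\theta(R)/8.
\]

For $\mathcal I_2$ we use two bounds. First,
$\|\nabla_tu\|\le\sqrt{y/R}+CE\le CW$. There are at most $Cm$ scales
$r\le\ell$. By \eqref{annular} and \eqref{inner}, they contribute at most
$CmW$. Second, for $v\in\V$, \eqref{mom} gives
\[
R\ip{\dot u}v=-\int(F\diver v+\mu\omega\curl v)
-\mu\int_{\partial\Om}\alpha u_\tau v_\tau+\int\rho\nabla\Phi\cdot v.
\]
Moreover, the bounds for the kinetic energy and for $\|\rho\|_\gamma$ give
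$\int\rho|u|^2|v|\le C\|u\|_{H^1}\|v\|_{H^1}$. Thus
$|\ip{\nabla_tu}v|\le CR^{-1}\sqrt E\,[v]$. By \eqref{annular}, the scales
$r>\ell$ contribute at most $CE\sum_{r>\ell}\ell/r\le CW$.
\end{proof}

\subsection{The derivative of the viscous form}

\begin{lemma}\label{zetasum}
If $I$ is a set of consecutive middle scales, then
$\|\sum_{r\in I}\zeta_r\|\le C|I|^{1/2}\log m$.
\end{lemma}

\begin{proof}
Starting from its largest element, divide $I$ into consecutive groups
$I_1,I_2,\dots$ of $\log_2L$ scales each. The last group may be shorter. Put
$\hat r_k=2L\max I_k$ and $\hat r_0=\infty$. Let $\|v\|=1$ and
$v_k=(S_{\hat r_k}-S_{\hat r_{k-1}})v$. Then
\[
\sum_{r\in I}\ip{\zeta_r}v
=\sum_k\sum_{r\in I_k}\ip{K_r}{(S_r-S_{\hat r_k})v}
+\sum_k\Bigl\langle\sum_{r\in I,\;r\le\max I_k}K_r,\;v_k\Bigr\rangle.
\]

The supports of the $K_r$ have bounded overlap, so
$V((K_r)_{r\in I_k})\le C|I_k|^{1/2}$. By Lemma~\ref{RM} and
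\eqref{variation}, the first sum is at most
\[
C\log m\sum_k|I_k|^{1/2}\|(S_{\min I_k}-S_{\hat r_k})v\|.
\]
The intervals $[\min I_k,\hat r_k]$ also have bounded overlap. By
\eqref{variation} and Cauchy--Schwarz, the last expression is at most
$C|I|^{1/2}\log m$.

In the second sum, the $k$th kernel is supported in $B_{\hat r_k}(X)$ and
bounded by $C/s$. By Lemma~\ref{resolvent}(b), the $k$th term is at most
$C(\|v_k\|+\hat r_k\,\fa(S_{\hat r_k}v)^{1/2})$. The squares of these numbers
have bounded sum by \eqref{square} and \eqref{variation}. There are at most
$|I|$ of them, so Cauchy--Schwarz finishes the proof.
\end{proof}

\begin{lemma}\label{I3}
We have $|\mathcal I_3|\le C(m\log m)\sqrt N\,E$.
\end{lemma}

\begin{proof}
We treat the three integrals in \eqref{adot} in turn.

\emph{First integral.} Let $\mathsf e(v)=(h(\diver v)^2+\mu(\curl v)^2)^{1/2}$
and $g_r=r^2\mathsf e(z_r)\mathsf e(\zeta_r)$. By \eqref{Hbound}, the
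contribution to $\mathcal I_3$ is at most $C\sqrt E\,\|\sum_rg_r\|_2$. For
$2\le p\le N$, \eqref{wGN} and Lemma~\ref{resolvent}(a) give
\[
\|\mathsf e(z_r)\|_p\le CE^{1/p}\Bigl(\frac{\sqrt N\,a_r}r\Bigr)^{1-2/p},
\qquad
\|\mathsf e(\zeta_r)\|_p
\le C[\zeta_r]^{2/p}\Bigl(\frac{\sqrt N\|K_r\|}{r^2}\Bigr)^{1-2/p}.
\]
Apply H\"older's inequality with $\mathsf e(z_r)$ in $L^N$. For inner $r$,
\eqref{inner} gives $\|g_r\|_2\le C\sqrt{mNE}$. For the other $r$, put
$\tilde a_r=E^{1/N}a_r^{1-2/N}\le C\sqrt E$. Then \eqref{annular} gives
\[
\|g_r\|_2\le C\sqrt N\,\tilde a_r,\qquad\|g_r\|_4\le CN\sqrt{E/r}.
\]
By \eqref{ar}, the sum of $\|g_r\|_2$ over the outer scales is at most
$C\sqrt E$.

For the middle scales, $\tilde a_r\le C(a_r+\sqrt E/R)$, and so
$\sum\|g_r\|_2^2\le CNE$. Also $\|g_r\|_1\le Cr\sqrt E$ by Cauchy--Schwarz.
Interpolation gives $\|g_r\|_{4/3}\le CN\sqrt{rE}$, and hence
\[
\int g_rg_{r'}\le\|g_r\|_{4/3}\|g_{r'}\|_4\le CN^2E\sqrt{r/r'}.
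\]
We use this when $r'/r\ge N^6$, and Cauchy--Schwarz when $1\le r'/r<N^6$. The
result is
\[
\Bigl\|\sum_{r\text{ middle}}g_r\Bigr\|_2^2
\le Cm\sum_{r\text{ middle}}\|g_r\|_2^2+CE\le CmNE.
\]
So the first integral contributes at most $C\sqrt{mN}\,E$.

\emph{Second integral.} Define
$\mathcal B(g,v)=\int\Pi g\cdot\mathcal J(v)$. By Lemmas~\ref{wente}
and~\ref{resolvent}(a),
\[
|\mathcal B(g,v)|\le C\sqrt E\,\|g\|\,[v].
\]
The contribution is $\sum_r\mathcal B(w_r,\zeta_r)$. By
\eqref{ar}--\eqref{inner}, it is at most
$C\sqrt m\,E+C\sqrt E\sum_ra_r\le C\sqrt N\,E$.

\emph{Third integral.} The contribution is
$\sum_r\mathcal B(K_r-\zeta_r,z_r)$. The inner scales give at most
$C\sqrt N\,E$ by \eqref{inner}. The outer scales give at most $CE$ by
\eqref{ar}. List the middle scales as $r_1>\dots>r_k$, and put $r_0=\infty$,
\[
x_i=K_{r_i}-\zeta_{r_i},\qquad x'_j=(S_{r_j}-S_{r_{j-1}})u.
\]
Their contribution is $\sum_{j\le i}\mathcal B(x_i,x'_j)$. By
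Lemma~\ref{zetasum}, $V(x)\le C\sqrt N\log m$ for the norm $\|\cdot\|$. By
\eqref{variation}, $V(x')\le[u]\le C\sqrt E$ for the norm $[\cdot]$. Since
$k\le CN$, Lemma~\ref{RM} bounds the sum by $C(m\log m)\sqrt N\,E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{path}]
We have $|\ip{\nabla_tu-\dot u}K|\le C\|u\|_8^2\|K\|_{4/3}\le CE$. So
\eqref{Psiprime} and Lemmas~\ref{transport} and~\ref{I3} give
\[
|\ip{\dot u}K-\Psi'|\le C(m\log m)W.
\]
By \eqref{B}, \eqref{hodge}, \eqref{Ebounds} and Lemma~\ref{moments},
\[
|\bar F|+\|B\|_\infty+\|Q(\rho\nabla\Phi)\|_\infty
\le C\bigl(\|F\|_{H^1}+\|u\|_{W^{1,4}}+\|\rho\nabla\Phi\|_4\bigr)\le CRW.
\]
Now evaluate \eqref{theta} at $X(t)$ and use \eqref{QK}.
\end{proof}

\subsection{Density upper bound}

\begin{proof}[Proof of Proposition~\ref{apriori}]
Fix a large constant $j_0$ with $2^{j_0}>\max\{R_0,2C_0\}$. Suppose that the
density attains the value $2^{j_1}$, where $j_1\ge j_0$. For
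$j_0\le j\le j_1$, let $T_j$ be the first time at which
$\|\rho\|_\infty=2^j$. Apply the preceding results with $R=2^j$ and $T=T_j$,
and write $\mathcal D_j$ for the quantity $\mathcal D$ in \eqref{budget}.
Since $t\le T_j$ implies $2^j\ge\|\rho(t)\|_\infty$,
\begin{equation}\label{sumD}
\sum_j\mathcal D_j\le C+2\int_0^{T_*}D\,\mathrm dt\le C.
\end{equation}

Take a path on which $\rho=R$ at time $T_j$. Let $I$ be the interval from the
last earlier time at which $\rho=R/2$ on this path up to $T_j$. Along the path,
$P\ge(R/2)^\gamma$ on $I$. Integrate Proposition~\ref{path} over $I$ and use
\eqref{Wint}. The terms proportional to $|I|$ are absorbed by the pressure,
because
\[
C(m\log m)\bigl(\sqrt N\,R^{1+\eps}+R^\gamma/N\bigr)\le(R/2)^\gamma
\]
for large $R$. With $\theta_j=\theta(2^j)$ and
$\nu_j=(2^j\sqrt j\,\log j\,\log\log j)^{-1}$, we obtain
\[
\theta_j-\theta_{j-1}\le C\nu_j^{-1}\mathcal D_j+\tfrac14\theta_j.
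\]
As $\nu_j\le\nu_{j-1}/2$, this implies
$\frac34\nu_j\theta_j-\frac12\nu_{j-1}\theta_{j-1}\le C\mathcal D_j$. Sum over
$j$, and use \eqref{sumD} and \eqref{visc2}:
\[
c\sum_{j=j_0}^{j_1}\frac1{j\log j\,\log\log j}
\le\sum_{j=j_0}^{j_1}\nu_j\theta_j\le C.
\]
The series on the left diverges, so $j_1\le C$. Hence $\rho\le R$ on
$[0,T_*]$ for a constant $R$. With this $R$, the last inequality in
\eqref{Ebounds} bounds $E$, and therefore $\|u\|_{H^1}$.
\end{proof}

\begin{proposition}[Uniform density bound]\label{uniform}
Every regular solution satisfies $\rho\le R_*$, where $R_*$ depends only on
$C_0$ and the structural constants.
\end{proposition}

\begin{proof}
The initial energy has a bound $\mathcal E_0$ with this dependence. By
\eqref{energy}, $[0,T_*]$ splits into at most $1+\mathcal E_0/\eta$
consecutive intervals, on each of which $\int D\,\mathrm dt\le\eta$. The
energy at the start of each interval is at most $\mathcal E_0$. So
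Proposition~\ref{apriori} applies to the intervals one after another, always
with the same $\eta$.
\end{proof}

\section{Global strong solutions and large-time behavior}\label{sec:global}

We use the following results of Wang--Zhang. The first is contained in
\cite[Theorems~1.1 and~1.2]{WZ}. The second is their construction
in~\cite[Sections~6.2 and~6.3]{WZ}.

\begin{proposition}[\cite{WZ}]\label{WZprop}
Assume \eqref{data}, \eqref{visc1}, and $\theta(r)\ge r\log(e+r)$ for all
$r\ge r_1$.

\textup{(a)} The conclusions of Theorems~\ref{thm1} and~\ref{thm2} hold, with
constants that may also depend on $r_1$.

\textup{(b)} On each finite time interval, the density is the uniform limit,
along a sequence $\iota\to0$, of the densities of regular solutions. These
have mass $M$, smooth doping profiles with values in $[b_-,b_+]$, and initial
data bounded in $L^\infty\times H^1$ in terms of
$\|\rho_0\|_\infty+\|u_0\|_{H^1}$. Their bulk viscosities are
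\[
\lambda_\iota(r)=\int_{-1}^1\phi(z)\,\lambda\bigl(r+\iota(2+z)\bigr)\,\mathrm dz,
\qquad0<\iota<1,
\]
where $\phi$ is a fixed nonnegative mollifier.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Fix a smooth nondecreasing function $g$ with $g=1$ on $[0,1]$ and
$g(\xi)=\xi^2$ for $\xi\ge2$. For $R_1\ge5$, define $\tilde\lambda$ by
\[
1+\tilde\lambda(r)=(1+\lambda(r))\,g(r/R_1).
\]
Then $\tilde\lambda\ge\lambda$, with equality on $[0,R_1]$. Condition
\eqref{visc1} holds for $\tilde\lambda$ with a constant independent of $R_1$.
Since $1+\tilde\lambda\ge(r/R_1)^2$ for $r\ge2R_1$,
Proposition~\ref{WZprop} applies to $\tilde\lambda$.

The mollified laws $\tilde\lambda_\iota$ satisfy \eqref{visc1} with the same
constant and are uniformly bounded on $[0,2]$. For $r\ge1$ the shifted
arguments lie in $[r,4r]$, so $1+\tilde\lambda_\iota\ge c(1+\lambda)$ there.
Hence they satisfy \eqref{visc2} with constants independent of $\iota$ and
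$R_1$. By Proposition~\ref{uniform}, the solution with viscosity
$\tilde\lambda$ obeys $\rho\le R_*$, and $R_*$ does not depend on $R_1$.

Choose $R_1=\max\{5,R_*\}$. Then $\tilde\lambda(\rho)=\lambda(\rho)$
everywhere, so this solution solves the original problem. It has all the
asserted bounds and asymptotic properties by Proposition~\ref{WZprop}(a).

For uniqueness, take two strong solutions and $T<\infty$. Choose $R_1$ above
both densities on $[0,T]$. On that interval both solve the problem with
viscosity $\tilde\lambda$. They coincide there by the uniqueness proved on
finite intervals in~\cite[Section~6.4]{WZ}.
\end{proof}

\end{document}
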